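\documentclass{article}

\usepackage[round]{natbib}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{definition}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\err}{err}

\title{A Short Proof for Dynamic Correlation Clustering\\ in Sublinear Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider correlation clustering of a graph whose nodes come and go, and which can be read only through degree, edge and random neighbor queries. \citet{CLMP24} proved that, under adversarial insertions and random deletions, an $O(1)$-approximation can be maintained with high probability in $\polylog n$ amortized time per update. We give a short proof of this theorem by means of a different algorithm. The only outside result we use is Hoeffding's inequality. The proof never needs the deletions to be random, so it also yields the recent extension to adaptive adversarial deletions by \citet{BDFWXZ26}.
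\end{abstract}

\section{Introduction}

Grouping similar items is a basic task in data analysis, and correlation clustering \citep{BBC04} is one of its simplest formalizations. The input is a graph in which an edge marks two items as similar and a missing edge marks them as dissimilar. We look for a partition of the nodes with as few \emph{disagreements} as possible. A disagreement is an edge between two clusters or a missing edge inside a cluster.

The problem is NP-hard, and \citet{BBC04} gave the first constant factor approximation. The Pivot algorithm of \citet{ACN08} has expected ratio $3$, and linear programming methods have since brought the ratio below $1.39$ \citep{GS26}. When the graph changes one edge at a time, a constant ratio can be maintained with polylogarithmic or even constant update time \citep{BCMT23,BDPSW24}.

A node update may change $\Theta(n)$ edges, so a fast algorithm cannot even read it. \citet{CLMP24} showed that query access suffices. When insertions are adversarial and deletions are random, their algorithm is $O(1)$-approximate at each time with probability at least $1-5/n$, and its expected amortized update time is $\polylog n$. It spreads three types of notifications and maintains a sparse graph around random anchor nodes. The analysis follows each dense cluster through the random times at which its nodes were last notified, shows that the components of the sparse graph are dense, and bounds the running time by a coupling.

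Two later algorithms work in this setting. \citet{DMM25} adapt Pivot and reach the much better ratio $20+\eps$. Their ratio holds in expectation, and their random deletions are soft: a deleted node stays in the database until the algorithm asks to purge it. \citet{BDFWXZ26} obtain a constant ratio with high probability under arbitrary deletions, even against an adversary who sees the state of the algorithm. They develop a relaxed sparse-dense decomposition with two kinds of imperfect clusters and a charging scheme for it, a top-down schedule for scanning degree buckets, and a system of budgets for the running time. We ask how much of this machinery the theorem needs.

\paragraph{Our Contribution}
We give a short, self-contained proof of the theorem of \citet{CLMP24}, in the stronger form due to \citet{BDFWXZ26}; see Theorem~\ref{thm:main}. The guarantee is theirs. What is new is the algorithm and its analysis, which owe their brevity to three choices.
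\begin{enumerate}
\item A cluster is labeled by a \emph{snapshot}, a near-clique that is recorded once and never edited. Snapshots may overlap, but those containing a given node have geometrically increasing sizes. This fact is the basis of the whole amortization.
\item All clustering work is done by one loop. It draws unclustered nodes in proportion to their last recorded degrees and stops after $O(\log n)$ useless draws in a row.
\item We compare the output directly with an optimal clustering. No decomposition is maintained, and no approximation theorem for a static algorithm is invoked.
\end{enumerate}
The analysis consists of five deterministic lemmas followed by one union bound.

\section{Problem Definition and the Database Model}

The graph starts empty, and each update inserts or deletes one node. An inserted node brings its edges to the nodes that are present, and a deleted node takes its edges away. Edges change in no other way. A node that returns counts as a new node. As in \citet{CLMP24}, the algorithm knows a bound $n\ge2$ on the number of nodes ever inserted, so there are at most $2n$ updates. We write $\ALG_t$ for the number of disagreements of the algorithm's clustering after update $t$, and $\OPT_t$ for the minimum possible number.

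Neighborhoods are \emph{closed}: $N(v)$ consists of $v$ and its neighbors, and $d(v)=|N(v)|\geq 1$. Both refer to the graph at the moment under discussion. For a set $X$ of present nodes let $\vol(X)=\sum_{v\in X}d(v)$. We often use the following feature of node streams.

\begin{obs}\label{obs:shrink}
Once all nodes of a set $X$ have been inserted, and for as long as $u$ is present, $X\cap N(u)$ changes only through deletions of nodes of $X$.
\end{obs}

\begin{definition}[Database model \citep{AW22,CLMP24}]
The algorithm is told which node was inserted or deleted. For present nodes $u,v$ it may ask for $d(v)$, ask whether $u\in N(v)$, or ask for a uniformly random element of $N(v)$. Each query takes $O(\log n)$ time.
\end{definition}

A sample from the closed neighborhood is obtained from the usual query by returning $v$ itself with probability $1/d(v)$. We never query a deleted node.

\section{Algorithm and Techniques}

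Several of our ingredients come from earlier work. Agreement and heaviness were introduced by \citet{CLMNPT21}, and such conditions are tested by sampling in \citet{AW22} and \citet{CLMP24}. In the latter paper a node also finds its cluster by consulting a few random neighbors. \citet{BDPSW24} dismantle a cluster once it has lost a small constant fraction of its nodes. The cores in our analysis are a variant of the clean clusters of \citet{BBC04}.

The closest work is \citet{BDFWXZ26}. They keep a cluster when it merely gains outgoing edges. They let dense nodes remain singletons when sparse singletons outweigh them, and they search the singletons using lazily pruned degree lists and an allowance of failed tests. When they form a cluster, they turn the outside nodes adjacent to half of it into singletons. Each of these ideas has a counterpart below.

Throughout, $\eps=1/100$ and $L=\lceil c\log n\rceil$ for a sufficiently large absolute constant $c$.

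\subsection{Agreement and Heaviness}\label{sec:tests}

To examine a node $v$ with $d=d(v)$, we draw two independent lists $Q$ and $R$, each made of $L$ independent uniform samples from $N(v)$. Let $q(u)$ be the fraction of the entries of $Q$ that lie in $N(u)$, and put
\begin{equation}\label{eq:A}
A=\bigl\{u\in N(v):\ d(u)+d-2q(u)d\le \tfrac34\eps d\bigr\}.
\end{equation}
The expression in \eqref{eq:A} estimates $|N(u)\triangle N(v)|=d(u)+d-2|N(u)\cap N(v)|$, so $A$ is the set of neighbors that appear to agree with $v$. Deciding whether a given neighbor is in $A$ takes $O(L)$ queries. We say that $v$ is \emph{found heavy} if at least $0.9L$ entries of $R$ lie in $A$. This takes $O(L^2)$ queries to decide, without computing all of $A$.

\subsection{Challenges of Node Updates}

We cannot afford to react whenever a node becomes heavy or stops being heavy. In an example of \citet{BDFWXZ26}, inserting and then deleting $k$ nodes adjacent to everything switches the status of every node in many disjoint $k$-cliques. We therefore leave clusters alone when their nodes gain neighbors, and we cluster singletons only when a sample shows that they matter.

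Such a sample should favor singletons of high degree, but degrees change without notice. Outdated degrees turn out to be enough. If each of two adjacent nodes has recorded its degree at some time, then the later record counts the edge between them.

\subsection{Snapshots and the Probe Procedure}

A \emph{snapshot} $S$ is a stored copy of a set $A$ as in \eqref{eq:A}. It never changes. In particular, deleted nodes still count towards $|S|$ and belong to $S\setminus N(u)$ for every $u$. A snapshot is \emph{live} until more than $\eps|S|$ of its nodes have been deleted, at which point it \emph{dies}. We order snapshots by size and break ties by creation time; ``largest'' refers to this order.

Every present node is either \emph{free} or \emph{attached} to one live snapshot, which need not contain it. The output clustering groups together the nodes attached to the same snapshot and leaves the free nodes as singletons. To \emph{release} a node $v$, whether it is free or attached, is to make it free and give it the \emph{weight} $w(v)\gets d(v)$. Attached nodes have weight $0$. We write $w(X)$ for the weight of a set $X$, and $W$ for the total weight.

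Algorithm~\ref{alg:probe} tries to make progress at a free node. A probe that does not fail is \emph{successful}. A failed probe changes nothing. Only the last two lines need entire neighborhoods, and they list a neighborhood $N(u)$ by drawing $L\,d(u)$ samples from it.

\begin{algorithm}[ht]
\caption{\textsc{Probe}$(v)$}\label{alg:probe}
\begin{algorithmic}[1]
\STATE \textbf{if} $d(v)<w(v)/2$ \textbf{then} release $v$ and \textbf{return}
\STATE Draw $Q$ and $R$, which define $A$ and the heaviness test of Section~\ref{sec:tests}
\STATE \textbf{if} $v$ is not found heavy \textbf{then} \textbf{fail} and \textbf{return}
\STATE Call a live snapshot $S$ a \emph{candidate} if $|S|\ge d(v)/2$ and $S$ meets $R\cap A$
\IF{there is a candidate}
  \STATE Attach $v$ to the largest candidate
\ELSE
  \STATE List $N(v)$, compute $A$, and store $A$ as a new snapshot
  \STATE For each $u\in R\cap A$, list $N(u)$ and release all of its nodes
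\ENDIF
\end{algorithmic}
\end{algorithm}

\subsection{Pseudocode of the Dynamic Algorithm}

Algorithm~\ref{alg:update} handles an update. Each node stores its label and a list of the live snapshots that contain it. Each live snapshot stores a deletion counter and a list of the nodes attached to it. The free nodes are kept in a balanced search tree with subtree weights, so a weight change or a weighted draw takes $O(\log n)$ time. The labels are explicit, and the clustering can be written out in time linear in the number of nodes.

\begin{algorithm}[ht]
\caption{\textsc{Update}$(x)$}\label{alg:update}
\begin{algorithmic}[1]
\IF{$x$ was inserted}
  \STATE Release $x$
\ELSE
  \STATE Discard $x$, and release all nodes attached to snapshots that die with this deletion
\ENDIF
\WHILE{some node is free and this update has not had $L$ failed probes in a row}
  \STATE Draw a free node $v$ with probability $w(v)/W$ and run \textsc{Probe}$(v)$
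\ENDWHILE
\end{algorithmic}
\end{algorithm}

\section{Overview of the Analysis}

\begin{thm}\label{thm:main}
In the database model there is a randomized algorithm that maintains an explicit clustering and, for every $t$, spends $O(t\log^7 n)$ time on the first $t$ updates. With probability at least $1-1/n$ it satisfies $\ALG_t\le 10^8\cdot\OPT_t$ for all $t$ simultaneously. This holds even if each insertion and deletion is chosen by an adversary who sees all earlier random choices of the algorithm.
\end{thm}

Adversarial insertions with random deletions are a special case. We have not optimized the ratio or the exponent. The complete proof is in Appendices~\ref{app:snap}--\ref{app:final}, and we outline it here.

\subsection{Outline of the Correctness Proof}

\paragraph{No cluster is too large.}
A node $v$ attached to $S$ is adjacent to nearly all of $S$, and double counting shows that its cluster has at most $3d(v)$ nodes. So any node, however it is clustered, takes part in $O(d(v))$ disagreements (Appendix~\ref{app:snap}).

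\paragraph{Dense clusters are found or paid for.}
If a cluster of the optimum is almost an isolated clique, we call the set of its typical nodes a core. The nodes outside the cores have total degree $O(\OPT)$. A probe of a core node succeeds, so the loop is unlikely to stop before $W=O(\OPT)$. If about half or more of a core is free, its weight pays for all of its nodes. Otherwise its attached nodes share one snapshot and each of its free nodes has enough weight to pay for itself (Appendix~\ref{app:dense}).

\subsection{Outline of the Running Time Bound}

A new snapshot is at least $1.6$ times as large as any live snapshot that it meets. Thus a node lies in $O(\log n)$ live snapshots, and the snapshots created in $t$ updates have total size $O(t\log n)$. This bounds the releases caused by creations and deaths. Each of them, like an insertion, allows $O(\log n)$ halvings of the weight and one attachment (Appendix~\ref{app:time}).

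\section*{Conclusion and Future Work}

Snapshots that are never edited, together with one weighted sampling loop, suffice to maintain a constant factor correlation clustering under node updates. Our constant is large, and we have not evaluated the algorithm experimentally. It would be interesting to reach a ratio close to that of \citet{DMM25} under adversarial deletions, or to make the update time worst case.

\begin{thebibliography}{99}

\bibitem[Ailon et~al.(2008)]{ACN08}
N.~Ailon, M.~Charikar, and A.~Newman.
Aggregating inconsistent information: ranking and clustering.
\emph{Journal of the ACM}, 55(5), 2008.

\bibitem[Assadi and Wang(2022)]{AW22}
S.~Assadi and C.~Wang.
Sublinear time and space algorithms for correlation clustering via sparse-dense decompositions.
In \emph{ITCS}, 2022.

\bibitem[Bansal et~al.(2004)]{BBC04}
N.~Bansal, A.~Blum, and S.~Chawla.
Correlation clustering.
\emph{Machine Learning}, 56:89--113, 2004.

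\bibitem[Behnezhad et~al.(2023)]{BCMT23}
S.~Behnezhad, M.~Charikar, W.~Ma, and L.-Y. Tan.
Single-pass streaming algorithms for correlation clustering.
In \emph{SODA}, 2023.

\bibitem[Braverman et~al.(2024)]{BDPSW24}
V.~Braverman, P.~Dharangutte, S.~Pai, V.~Shah, and C.~Wang.
Fully dynamic adversarially robust correlation clustering in polylogarithmic update time.
arXiv:2411.09979, 2024.

\bibitem[Braverman et~al.(2026)]{BDFWXZ26}
V.~Braverman, P.~Dharangutte, C.~Fan, C.~Wang, S.~Xie, and S.~Zhou.
Fully dynamic correlation clustering with vertex updates in polylogarithmic update time.
arXiv:2611.10184, 2026.

\bibitem[Cohen-Addad et~al.(2021)]{CLMNPT21}
V.~Cohen-Addad, S.~Lattanzi, S.~Mitrovi\'c, A.~Norouzi-Fard, N.~Parotsidis, and J.~Tarnawski.
Correlation clustering in constant many parallel rounds.
In \emph{ICML}, 2021.

\bibitem[Cohen-Addad et~al.(2024)]{CLMP24}
V.~Cohen-Addad, S.~Lattanzi, A.~Maggiori, and N.~Parotsidis.
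Dynamic correlation clustering in sublinear update time.
In \emph{ICML}, 2024. arXiv:2406.09137.

\bibitem[Dalirrooyfard et~al.(2025)]{DMM25}
M.~Dalirrooyfard, K.~Makarychev, and S.~Mitrovi\'c.
Sparse-Pivot: dynamic correlation clustering for node insertions.
In \emph{ICML}, 2025. arXiv:2507.01830.

\bibitem[Garc\'ia-Soriano and Schohn(2026)]{GS26}
D.~Garc\'ia-Soriano and A.~Schohn.
Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering.
arXiv:2607.27829, 2026.

\bibitem[Hoeffding(1963)]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\end{thebibliography}

\appendix

\section{Structural Properties of Snapshots}\label{app:snap}

We first list what we need from the samples.

\begin{definition}\label{def:accurate}
A probe of $v$, with $d=d(v)$, is \emph{accurate} if it returns in line~1 or satisfies all of the following.
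\begin{enumerate}[label=(\alph*)]
\item Every $u\in A$ has $|N(u)\triangle N(v)|\le\eps d$, and every $u\in N(v)$ with $|N(u)\triangle N(v)|\le\eps d/2$ is in $A$.
\item The fraction of the entries of $R$ that lie in $A$ is within $0.05$ of $|A|/d$.
\item $R$ meets every set of size at least $d/4$ that has the form $A\cap S$ for a snapshot $S$ live at the start of the probe, or $A\cap N(x)$ for a present node $x$.
\item Every neighborhood that the probe lists is listed completely.
\end{enumerate}
\end{definition}

In Appendices~\ref{app:snap}--\ref{app:time} we consider an initial part of the execution in which \emph{all probes are accurate}, and we argue deterministically. By (b), whenever $v$ is found heavy,
\begin{equation}\label{eq:heavy}
|A|\ge 0.8\,d .
\end{equation}

\begin{lem}\label{lem:see}
Suppose that a probe finds $v$ heavy, and let $S$ be a snapshot that is live at the start of the probe and has $|S|\ge d/2$, where $d=d(v)$.
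\begin{enumerate}[label=(\roman*)]
\item If $S$ meets $A$, then $|S\setminus N(v)|\le5\eps|S|$.
\item If $|S\setminus N(v)|\le10\eps|S|$, then $|S\cap A|\ge|S|/2$ and $S$ is a candidate.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $x\in S\cap A$, and let $v'$ be the node whose probe created $S$. At that time $S\subseteq N(v')$, so (a) and \eqref{eq:heavy} gave $|S\setminus N(x)|\le\eps d(v')\le2\eps|S|$. At most $\eps|S|$ nodes of $S$ have been deleted since, so now $|S\setminus N(x)|\le3\eps|S|$. For the current probe, (a) gives $|N(x)\setminus N(v)|\le\eps d\le2\eps|S|$. Add the two bounds.

(ii) By \eqref{eq:heavy}, $|S\cap A|\ge|S\cap N(v)|-0.2d\ge0.9|S|-0.4|S|=|S|/2\ge d/4$. By (c), $R$ meets $S\cap A$.
\end{proof}

\begin{lem}\label{lem:inv}
The following hold before and after each probe, and at the end of each update.
\begin{enumerate}[label=(\roman*)]
\item If $u$ is attached to $S$, then $|S\setminus N(u)|\le6\eps|S|$, and the cluster of $u$ has at most $2.3|S|\le3d(u)$ nodes.
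\item If $S$ is live and a present node $u$ has $|S\setminus N(u)|\le10\eps|S|$, then $u$ has been released since $S$ was created.
\item Every node is contained in at most $\lambda=1+\log_{1.6}n$ live snapshots.
\end{enumerate}
\end{lem}

\begin{proof}
(i) When $u$ was attached, $|S\setminus N(u)|\le5\eps|S|$ by Lemma~\ref{lem:see}(i), and later deletions add at most $\eps|S|$. In particular $d(u)\ge0.94|S|$, so $2.3|S|\le3d(u)$.

The cluster grows only when a probe attaches a node $v$ to $S$, so it suffices to bound its size $m$ just after such a probe. The two parts of Lemma~\ref{lem:see} give $|S\cap A|\ge|S|/2$. Hence the neighborhood of each of the $m$ nodes misses at most a $12\eps$ fraction of $S\cap A$. By averaging, some $x\in S\cap A$ has $d(x)\ge0.88m$. By (a), $d(x)\le(1+\eps)d(v)\le2.02|S|$. Thus $m\le2.3|S|$.

(ii) If $u$ was inserted after $S$ was created, it was released on insertion. Otherwise consider the probe, of a node of degree $d$, that created $S=A$. By Observation~\ref{obs:shrink} and \eqref{eq:heavy}, at that time $|A\cap N(u)|\ge0.9|A|\ge d/4$. By (c), $R\cap A$ contained a node of $N(u)$, so line~9 released $u$.

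(iii) A probe of $v$ creates a snapshot $A$ only if there is no candidate. By Lemma~\ref{lem:see}, every earlier live snapshot $S$ that meets $A$ then has $|S|<d(v)/2\le|A|/1.6$. So, in order of creation, the sizes of the live snapshots containing a given node grow by a factor of at least $1.6$ at each step. All sizes lie between $1$ and $n$.
\end{proof}

\section{Finding Dense Clusters}\label{app:dense}

For each graph fix an optimal clustering, of cost $\OPT$. If $v$ lies in the optimal cluster $C$, let $\err(v)=|N(v)\triangle C|$. Then $\sum_v\err(v)=2\,\OPT$. Put $\delta=\eps/5=1/500$.

\begin{definition}
For an optimal cluster $C$, let $K=\{v\in C:\err(v)\le\delta|C|\}$. If $|K|\ge(1-\delta)|C|$, we call $K$ the \emph{core} of $C$. Otherwise $C$ has no core. Let $Z$ be the set of present nodes that lie in no core.
\end{definition}

\begin{lem}\label{lem:core}
We have $\vol(Z)\le2(1+\delta^{-2})\,\OPT$. Moreover, an accurate probe of $v$ can fail only if $v\in Z$ and $w(v)\le2d(v)$.
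\end{lem}

\begin{proof}
Let $C$ be an optimal cluster of size $k$, and let $X=\{v\in C:\err(v)>\delta k\}$. If $C$ has a core then $Z\cap C=X$, and otherwise $|X|>\delta k$. In both cases $|Z\cap C|\le|X|/\delta$, so
\[
k\,|Z\cap C|\le\delta^{-2}\sum_{v\in C}\err(v).
\]
Since $d(v)\le k+\err(v)$ for $v\in C$, summing over all $C$ gives the first claim.

A failed probe gets past line~1, so $w(v)\le2d(v)$. Suppose that $v$ lies in the core $K$ of $C$. Then $d=d(v)\ge(1-\delta)k$, and so $2\delta k\le\eps d/2$. Every $u\in K$ has $|N(u)\triangle N(v)|\le2\delta k$, so (a) gives $K\cap N(v)\subseteq A$. Also $|N(v)\setminus K|\le|N(v)\setminus C|+|C\setminus K|\le2\delta k$. Therefore $|A|\ge0.995d$. By (b), $v$ is found heavy, and the probe does not fail.
\end{proof}

\begin{lem}\label{lem:cost}
At the end of each update, $\ALG\le\OPT+4\vol(Z)+36W$.
\end{lem}

\begin{proof}
Let $K$ be the core of an optimal cluster $C$ of size $k$, and let $F$ be the set of free nodes of $K$. Every $u\in K$ has $d(u)\le(1+\delta)k$. We will declare some nodes of $K$ \emph{settled}, and show that the others have volume at most $9w(K)$.

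\medskip\noindent\textbf{Case 1: $|F|\ge k/2$.}
No node of $K$ is declared settled. Each node of $F$ counts itself in its weight. Of two adjacent nodes of $F$, the one whose last release came later also counts the other. Hence
\[
w(K)\ge\frac12\sum_{u\in F}|N(u)\cap F|\ge\frac12|F|\,(|F|-\delta k)\ge0.12k^2,
\]
and $\vol(K)\le(1+\delta)k^2\le9w(K)$.

\medskip\noindent\textbf{Case 2: $|F|<k/2$.}
We declare the attached nodes of $K$ settled. There are more than $(1/2-\delta)k$ of them. Consider the one whose current attachment was made last. All the others were present at that time, so its degree was at least $(1/2-2\delta)k$, and its snapshot has size at least $k/5$.

Let $S$ be the largest snapshot to which some node $y\in K$ is attached. Then $|S|\ge k/5$, that is, $\delta k\le\eps|S|$. Lemma~\ref{lem:inv}(i), applied to $y$, gives
\begin{equation}\label{eq:inside}
|S\setminus C|\le|S\setminus N(y)|+\delta k\le7\eps|S|.
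\end{equation}
Now let $u$ be any node of $K$. By \eqref{eq:inside}, $|S\setminus N(u)|\le7\eps|S|+\delta k\le8\eps|S|$. By Lemma~\ref{lem:inv}(ii), the last release of $u$ came after the creation of $S$. At all times since that release, $S$ has been live and, by Observation~\ref{obs:shrink}, $|S\setminus N(u)|\le8\eps|S|$ has held.
\begin{itemize}
\item If $u$ is free, then $w(u)\ge0.92|S|\ge0.18k$, and so $d(u)\le9w(u)$.
\item If $u$ is attached to $S'$, consider the probe that attached it, which came after its last release. At that time $d(u)\le2|S'|\le2|S|$, so $S$ was a candidate by Lemma~\ref{lem:see}(ii). The probe chose the largest candidate, so $S'=S$ by the choice of $S$.
\end{itemize}
Thus $\vol(F)\le9w(K)$, and all settled nodes of $K$ are attached to $S$.

\medskip
By \eqref{eq:inside}, more than half of $S$ lies in $C$, so different cores in Case~2 have different snapshots. Hence two settled nodes share a cluster of the algorithm exactly when they share an optimal cluster, and pairs of settled nodes contribute at most $\OPT$ disagreements. The remaining nodes have volume at most $\vol(Z)+9W$. Each such node $v$ is incident to at most $d(v)$ cut edges and, by Lemma~\ref{lem:inv}(i), to at most $3d(v)$ missing edges inside its cluster.
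\end{proof}

\section{Runtime Analysis}\label{app:time}

\begin{lem}\label{lem:time}
Consider an initial part of the execution that involves $t$ updates, the last possibly unfinished, and in which all probes are accurate. It contains $O(tL^2\log^2n)$ probes and takes $O(tL^4\log^3n)$ time. The implied constants do not depend on $c\geq1$.
\end{lem}

\begin{proof}
Let each dead snapshot charge those of its nodes that were deleted while it was live, including the one whose deletion killed it. Let each live snapshot charge its present nodes. Every snapshot $S$ charges at least $\eps|S|$ nodes. The snapshots that charge a given node were all live at one moment, so there are at most $\lambda$ of them by Lemma~\ref{lem:inv}(iii). At most $t$ nodes were inserted. Summing over all snapshots created, we get
\begin{equation}\label{eq:total}
\sum_S|S|\le\lambda t/\eps=O(t\log n).
\end{equation}

Call a release \emph{external} unless it is made in line~1 of \textsc{Probe}. An insertion causes one external release. The death of $S$ causes at most $2.3|S|$, by Lemma~\ref{lem:inv}(i). The creation of $S$ causes at most $2L|S|$, since by (a) and \eqref{eq:heavy} each listed neighborhood has size at most $2|S|$. By \eqref{eq:total} there are $O(tL\log n)$ external releases.

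From one external release of $v$ until the next, line~1 releases $v$ at most $\log_2n$ times, because it more than halves $w(v)$ each time. In the same period $v$ is attached at most once. Every other successful probe creates a snapshot. So there are $O(tL\log^2n)$ successful probes. At most $L$ failures in a row follow a success or the start of an update, which gives the bound on the number of probes.

Apart from lines~8 and~9, a probe makes $O(L^2)$ queries and reads at most $L$ lists of at most $\lambda$ snapshots each. Creating $S$ and later removing it take $O(L^2|S|)$ queries and data structure operations. A deletion increments at most $\lambda$ counters. In total there are $O(tL^4\log^2n)$ queries and operations, each taking $O(\log n)$ time.
\end{proof}

\section{Final Theorem}\label{app:final}

We use the inequality of \citet{Hoe63}: the average of $L$ independent random variables with values in $[0,1]$ differs from its expectation by more than $\gamma$ with probability at most $2e^{-2\gamma^2L}$.

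\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the integer $P=O(nL^2\log^2n)$ be the bound of Lemma~\ref{lem:time} on the number of probes for $t=2n$. For each $i\le P+1$ we consider two bad events. In bounding their probabilities we condition on everything that precedes the $i$th weighted draw. The graph is fixed during an update and all samples are fresh, so the bounds hold against an adaptive adversary.

The first event is that the $i$th probe takes place and is not accurate. By \eqref{eq:A}, condition (a) of Definition~\ref{def:accurate} holds if every $q(u)$ is within $\eps/8$ of its expectation $|N(u)\cap N(v)|/d$. For (b) and (c), fix $Q$ and hence $A$. The list $R$ is independent of $Q$, and (c) concerns at most $P+n$ sets. For (d), at most $L+1$ neighborhoods are listed, and a given node of one of them is missed with probability at most $e^{-L}$. Using Hoeffding's inequality for (a) and (b), the event has probability at most
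\[
2ne^{-\eps^2L/32}+2e^{-L/200}+(P+n)(3/4)^L+(L+1)ne^{-L}.
\]

The second event is that $W>4\vol(Z)$ just before the $i$th draw, and probes $i,\dots,i+L-1$ belong to the same update, are accurate, and all fail. By Lemma~\ref{lem:core}, each of these draws must land in a set of weight at most $2\vol(Z)<W/2$. A failed probe changes nothing, so this event has probability at most $2^{-L}$.

The sum of these bounds over $i\le P+1$ is $\poly(n,L)\,e^{-\Omega(L)}$, which is at most $1/n$ for large enough $c$. Suppose that no bad event occurs. By Lemma~\ref{lem:time} there cannot be $P+1$ accurate probes in a row at the start of the execution. So there are at most $P$ probes in all, every one is accurate, and the first $t$ updates take $O(t\log^7n)$ time. Each update ends with no free node or with $L$ failures in a row, and in both cases $W\le4\vol(Z)$. Lemmas~\ref{lem:cost} and~\ref{lem:core} now give, for every $t$,
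\[
\ALG_t\le\OPT_t+148\vol(Z)\le\bigl(1+296(1+500^2)\bigr)\OPT_t\le10^8\cdot\OPT_t .
\]

Finally, let the algorithm count its steps, and report singletons from then on if it ever exceeds the time bound of Lemma~\ref{lem:time} for the current $t$. This can happen only on a run with a bad event, and it makes the time bound hold on every run.
\end{proof}

\end{document}
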